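\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}

\newcommand{\rg}{\mathbb{R}\Gamma}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathbf{Map}}
\newcommand{\Spec}{\mathbf{Spec}\,}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}^{alg}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\AbSch}{\mathbf{AbSch}}
\newcommand{\AbSt}{\mathbf{AbSt}^{alg}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
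\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Algebraic homology and local jacobians]{Algebraic homology and local jacobians: a short proof of the comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{To} To\"en shows that Grothendieck's complex $J_*(X)$ of local generalized jacobians of a smooth
variety is the Beilinson truncation of its algebraic homology. This note gives a simpler proof.
The substance of the theorem is a purity statement for flat cohomology, which we prove by
induction on the cohomological degree, for all commutative algebraic groups at once. The argument
needs neither Brauer groups nor the Cartier operator, and does not quote \'etale purity.
We also show, without Dieudonn\'e theory, that $J_*(X)$ computes flat cohomology in the
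range found by To\"en, and we remove his affineness hypothesis in degree one.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The aim of this note is to simplify the comparison between two homology theories of a smooth
connected scheme $X$ of finite type and dimension $n$ over a perfect field $k$. The first
goes back to a letter of Grothendieck \cite[page 109]{GS}. It is a complex $J_*(X)$ of pro-algebraic groups,
whose term of degree $c$ pro-represents the sum of the local cohomology functors $G\mapsto H^c_x(X,G)$
at the points of codimension $c$. The second is due to To\"en \cite{To}.

\begin{df}
The \emph{algebraic homology} $\HH(X)$ is the object pro-representing $E\mapsto \Map(X,E)$ on the
$\infty$-category of commutative algebraic group stacks over $k$.
\end{df}

Dimension of supports gives a filtration $F_*\HH(X)$. We write $H^0_B$ for the cohomology object of degree $0$
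in Beilinson's t-structure, the filtration being indexed by codimension. The main theorem of \cite{To}
is the following (see Theorem \ref{t1}).

\begin{thm}\label{ti1}
For every $d$ the object $F_d\HH(X)/F_{d+1}\HH(X)$ is $(n-d)$-connective, and there is a canonical
isomorphism of complexes
$$H^0_B(F_*\HH(X))\simeq J_*(X).$$
\end{thm}

The connectivity assertion is equivalent to \emph{purity}: $H^i_x(X,G)=0$ for $i<\codim x$ and every
commutative algebraic group $G$. This is where the work lies. In \cite{To} purity is checked
for one type of group after another, in all degrees. We proceed in the opposite order, one degree at a time
for all groups together. This has two benefits. First, the functor $H^i_x(X,-)$ under study is left
exact by induction, so the d\'evissage is immediate and no positive degree needs separate treatment. Second,
the induction hypothesis applies to the unit groups of finite $k$-algebras. These control
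the \v{C}ech nerve of Frobenius, and the case of $\mu_p$ follows from flat descent alone.
The results on Picard and Brauer groups and the Cartier resolution used in \cite{To} are then unnecessary,
and homotopy invariance can take the place of \'etale purity.

Letting the coefficients vary also gives a direct proof of the second theorem of \cite{To}, in a
stronger form (see Theorem \ref{t2}). Here $\Ext_{naive}$ denotes ext-groups in the derived category of
commutative pro-algebraic groups.

\begin{thm}\label{ti2}
Let $i\geq 0$ and let $G$ be a commutative algebraic group, unipotent if $i>1$. The projection
$\HH(X)\to J_*(X)$ induces an isomorphism
$$\Ext^i_{naive}(J_*(X),G)\simeq H^i_{fppf}(X,G).$$
\end{thm}

In \cite{To} the group is also assumed affine when $i=1$, and the proof uses Galois descent for ext-groups and
Dieudonn\'e theory. We use instead that a naive ext class of positive degree dies when $G$ is enlarged. \\

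We end this introduction with the sources of our arguments and some related works.
The route from purity to Theorem \ref{ti1} is To\"en's, as are the reduction of $\Gm$ and abelian varieties to their
torsion subgroups and the study of Theorem \ref{ti2} on graded pieces. We prove these steps again, including the
identification of the differentials. Our torsion argument is Grothendieck's \cite[II \S 1]{Gr}, applied with supports.
The use of a finite flat cover to detect local cohomology classes comes from \v{C}esnavi\v{c}ius and Gabber:
see \cite[\S 2]{Ce}, in particular Gabber's spectral sequence argument at the end of that section. There the \v{C}ech nerve is
handled by the Grothendieck--Lefschetz theorem, whereas here it is handled by the induction.
The splitting used for $\mu_\ell$ is the familiar equivalence $\A^1/\Gm\simeq S^1\wedge\Gm$ of \cite{MV}.
The injectivity of abelian varieties up to isogeny, used for Theorem \ref{ti2}, is in \cite{Br}.

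Two generalizations are outside the scope of our method, which needs smoothness. Purity with finite flat coefficients holds on
complete intersections by \cite{CS}. The unipotent versions of both theorems hold on Cohen--Macaulay schemes by
\cite{MMY}. Neither result is used below.

\section{Commutative algebraic groups and purity}

Throughout, $k$ is a perfect field and $X$ is a smooth connected $k$-scheme of finite type and dimension $n$, with generic point
$\eta=\Spec K$. (A disconnected $X$ is treated component by component.) All groups are commutative.
Cohomology is fppf cohomology; for smooth groups it can be computed on the small \'etale site \cite[III, 11.7]{Gr}.

\subsection{Reminders on algebraic groups}\label{s11}

An \emph{algebraic group} is a group scheme of finite type over $k$. These form an artinian abelian category $\AbSch_k$,
closed under kernels, cokernels and extensions in the category $\Ab_k$ of abelian fppf sheaves
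(\cite[$\mathrm{VI}_A$ 5.4.2]{SGA3}, \cite[Lem. 4.2]{Ar}). A \emph{locally algebraic group} is a group scheme $G$ locally
of finite type, with countably many components. Its neutral component $G^\circ$ is algebraic and $G/G^\circ$ is \'etale.
We use the following classical facts (\cite[Thm. 2.3, Prop. 2.8]{Br}, \cite[IV]{DG}).

\begin{enumerate}
\item[(a)] (Chevalley) Every algebraic group surjects, with affine kernel, onto an abelian variety.
\item[(b)] If $k$ is algebraically closed, every algebraic group is an iterated extension of finite groups, abelian varieties,
$\Ga$ and $\Gm$. Every finite group is an iterated extension of subgroups of $\Ga$ and of groups $\mu_\ell$, where the prime $\ell$
may equal the characteristic.
\item[(c)] A smooth connected unipotent group is an iterated extension of copies of $\Ga$.
\end{enumerate}

For a finite commutative $k$-algebra $B$, we write $B^\times$ for the smooth algebraic group $R\mapsto (R\otimes_kB)^\times$.

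\subsection{Purity by induction on the degree}

Let $x\in X$ have codimension $c$ and put $X_x=\Spec \OO_{X,x}$. The complex $\rg_x(X,G)$ is the fiber of
$\rg(X_x,G)\to\rg(X_x-\{x\},G)$, and $H^i_x(X,G)$ is its cohomology. Since $\OO_{X,x}$ is Cohen--Macaulay of dimension $c$,
\begin{equation}\label{depth}
H^i_x(X,\Ga)=0\qquad\text{for } i\neq c.
\end{equation}

\begin{prop}\label{purity}
For every algebraic group $G$ and every $i<c$ we have $H^i_x(X,G)=0$.
\end{prop}

\textit{Proof.} The Hochschild--Serre spectral sequence reduces us to $k$ algebraically closed. We fix $x$ and argue by induction on $i$,
for all $G$ simultaneously. The case $i=0<c$ holds because $G$ is separated and $X_x-\{x\}$ is schematically dense in $X_x$.

Let $0<i<c$ and $T=H^i_x(X,-)$. By induction $T$ is left exact on $\AbSch_k$. Hence the groups killed by $T$ are closed under
subgroups and extensions, and $T(G[m])=T(G)[m]$ for all $m\geq 1$. We will show that $T(\mu_\ell)=0$ for all primes $\ell$, and that $T(G)$ is torsion
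when $G$ is $\Gm$ or an abelian variety. This suffices. Indeed, by \eqref{depth} and (b), $T$ then kills $\Ga$ and all finite groups.
So the torsion groups $T(G)$ just mentioned have $T(G)[m]=T(G[m])=0$ for all $m$, and $T=0$ by (b). \\

\textbf{The group $\mu_p$, for $p=\mathrm{char}\,k>0$.} Let $R=\OO_{X,x}$. \'Etale coordinates $t_1,\dots,t_n$ near $x$ form a $p$-basis of $R$, so
$$R\otimes_{R^p}R\simeq R\otimes_kB,\qquad B=k[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p),$$
with $u_j=1\otimes t_j-t_j\otimes 1$. Thus the absolute Frobenius $F:X_x\to X_x$ is a finite flat cover whose \v{C}ech nerve
has terms $X_x\otimes_kB^{\otimes a}$. They all have the same \'etale site as $X_x$, so the descent spectral sequence reads
$$E_1^{a,b}=H^b_x\big(X,(B^{\otimes a})^\times\big)\Longrightarrow H^{a+b}_x(X,\Gm).$$
By induction $E_1^{a,b}=0$ for $b<i$. Therefore the edge map $F^*:T(\Gm)\to T(\Gm)$ is injective. But $F^*$ is multiplication by $p$, because
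$F$ acts as the identity on the \'etale topos and as the $p$-th power on $\OO^\times$. Hence $T(\mu_p)=T(\Gm)[p]=0$. \\

\textbf{The group $\mu_\ell$, for $\ell$ invertible in $k$.} We omit the coefficients $\mu_\ell$ and use homotopy invariance,
$\rg(Y\times\A^1)\simeq\rg(Y)$ \cite[VI 4.20]{Mi}. For $Z\subset Y$ closed, it shows that evaluation at $1$ splits the restriction map
$$\rg_{Z\times\A^1}(Y\times\A^1)\longrightarrow\rg_{Z\times\Gm}(Y\times\Gm).$$
The fiber $\rg_{Z\times 0}(Y\times\A^1)$ is thus a direct summand of $\rg_{Z\times\Gm}(Y\times\Gm)[-1]$. After $c$ such steps over the field
$\kappa=k(x)$, we find that $\rg_0(\A^c_\kappa)$ is a summand of $\rg(\mathbb{G}_{m,\kappa}^c)[-c]$. So it vanishes in degrees $<c$.

Near $x$ the closure $\overline{\{x\}}$ is smooth, and is cut out by $c$ members of a system of \'etale coordinates. Then $(X,x)$ and
$(\A^c\times\overline{\{x\}},(0,x))$ are \'etale over the same point of $\A^n$, with the same residue extension, and so have the same
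henselization. By excision $\rg_x(X)\simeq\rg_0(\A^c_\kappa)$, whence $T(\mu_\ell)=0$. \\

\textbf{Torsion.} We work on the \'etale site of $X_x$. Let $\iota_y:y\to X_x$ be a point other than $x$, and $M$ a sheaf on $y$.
We have $\rg_x(X,\mathbb{R}\iota_{y*}M)=0$, since $\iota_y$ factors through $X_x-\{x\}$. Hence
\begin{equation}\label{point}
\rg_x(X,\iota_{y*}M)\simeq\rg_x(X,\tau^{>0}\mathbb{R}\iota_{y*}M)[-1].
\end{equation}
Higher Galois cohomology is torsion, so this complex has torsion cohomology. For an abelian variety $A$ we have $A=\iota_{\eta*}A$, because rational
maps from smooth schemes to $A$ are everywhere defined (Weil, \cite[4.4 Thm. 1]{BLR}). For $\Gm$ we have the divisor sequence \cite[II 3.9]{Mi}
$$0\to\Gm\to\iota_{\eta*}\Gm\to\bigoplus_{\codim y=1}\iota_{y*}\ZZ\to 0 .$$
As $c\geq 2$, none of these points is $x$. So $T(A)$ and $T(\Gm)$ are torsion. \hfill $\Box$

\section{Algebraic homology and its filtration}

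\subsection{Reminders on group stacks}

Let $\D$ be the bounded derived $\infty$-category of $\Ab_k$ (universes are left implicit), and write $\pi_i=H^{-i}$. The complexes all of whose
$\pi_i$ are algebraic groups form a stable subcategory $\D^{ft}$. The $\infty$-category $\AbSt_k$ of \emph{commutative algebraic group stacks}
consists of the connective $E\in\D$ with $\pi_0E$ locally algebraic and $\pi_iE$ algebraic for $i>0$. It has finite limits, by the long exact sequence of homotopy sheaves.
For a scheme $U$, the functor $\Map(U,-)$ preserves these limits, which gives $\HH(U)\in\Pro(\AbSt_k)$ and a universal map $\ZZ[U]\to\HH(U)$.

\begin{rmk}
This is one of the two equivalent descriptions of $\AbSt_k$ in \cite{To}. The other asks that $E$ be an Artin $m$-stack for some $m$, locally of finite presentation,
strongly quasi-separated and countably covered by affines. One passes between them by induction on $m$. For such a stack,
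$G=\pi_mE=\Omega^mE$ is a quasi-separated group algebraic space, quasi-compact if $m>0$, hence a group scheme \cite[Lem. 4.2]{Ar}.
And for $m>0$ and $G$ algebraic, $E\to\tau_{<m}E$ is a torsor under the smooth, strongly quasi-compact Artin stack $K(G,m)$. By flat descent \cite{To2}, $E$ then has the
listed properties if and only if $\tau_{<m}E$ does.
\end{rmk}

We compute in the stable $\infty$-category $\Pro(\D)$. It has a t-structure with levelwise truncations and heart $\Pro(\Ab_k)$
(dual to \cite[Prop. 2.13]{AGH}). The homotopy objects of an object of $\Pro(\D^{ft})$ are \emph{pro-algebraic groups}, that is, objects of $\Pro(\AbSch_k)$.

\subsection{The graded pieces}

Let $\U_c$ be the poset of open subsets of $X$ containing all points of codimension $\leq c$. Indexed by codimension, the filtration of \cite{To} and its graded pieces are
$$S_c=F_{n-c}\HH(X)=\lim_{U\in\U_c}\HH(U),\qquad \Gr^c=S_c/S_{c-1}.$$
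These objects are connective, $S_{-1}=0$ and $S_n=\HH(X)$.

For $G$ locally algebraic put $\Gamma_c(G)=\colim_{U\in\U_c}\rg(U,G)$. We have the usual coniveau triangles \cite[\S 1]{CHK}
\begin{equation}\label{coniveau}
\bigoplus_{\codim x=c}\rg_x(X,G)\longrightarrow\Gamma_c(G)\longrightarrow\Gamma_{c-1}(G).
\end{equation}
Indeed, the fiber of the second map is the colimit of the $\rg_{Z\cap U}(U,G)$, for $Z$ closed of codimension $\geq c$ and $U\in\U_c$. For small $U$, the set
$Z\cap U$ is a disjoint union of irreducible pieces of codimension $c$; one applies excision and passes to the limit at their generic points.
The boundary maps of \eqref{coniveau} define the \emph{Cousin complex} $C^*(G)$, with $C^c(G)=\bigoplus_{\codim x=c}H^c_x(X,G)$.

The universal maps give a morphism of towers $\RHom(S_c,G)\to\Gamma_c(G)$. On fibers we obtain maps
$$\theta_c:\RHom(\Gr^c,G)\longrightarrow\bigoplus_{\codim x=c}\rg_x(X,G),$$
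natural in $G$ and compatible with the boundary maps.

\begin{prop}\label{graded}
\begin{enumerate}
\item The map $\theta_c$ is an equivalence when $G$ is algebraic.
\item For $c\geq 1$, the object $\Gr^c$ lies in $\Pro(\D^{ft})$ and is $c$-connective.
\end{enumerate}
\end{prop}

\textit{Proof.} (1) Since $G[i]\in\AbSt_k$ for all $i\geq 0$, the universal property gives $\RHom(\HH(U),G)\simeq\rg(U,G)$. So the morphism of towers is an equivalence.

(2) Each $E\in\AbSt_k$ lies in a functorial triangle $E^\circ\to E\to Q(E)$, where $Q(E)=\pi_0E/(\pi_0E)^\circ$ is \'etale and $E^\circ\in\D^{ft}$.
Extend this to pro-objects. If $Q$ is an \'etale group, a map to $Q$ from a dense open subset of a normal scheme extends uniquely. So for every $c\geq 0$
the object $Q(S_c)$ pro-represents the same functor $Q\mapsto H^0(X,Q)$ on \'etale groups. For $c\geq 1$ it follows that
$\Gr^c\simeq S_c^\circ/S_{c-1}^\circ$, which lies in $\Pro(\D^{ft})$.

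Suppose that $\Gr^c$ is $m$-connective, with $0\leq m<c$. For every algebraic group $G$, part (1) and Proposition \ref{purity} give
$$\Hom(\pi_m\Gr^c,G)=\Hom(\Gr^c,G[m])=\bigoplus_{\codim x=c}H^m_x(X,G)=0.$$
As $\pi_m\Gr^c$ is pro-algebraic, it vanishes, and $\Gr^c$ is $(m+1)$-connective. \hfill $\Box$

\section{Comparison with the local jacobians}

\subsection{Grothendieck's complex as a truncation}

By Proposition \ref{purity} the functors in the following definition are left exact, hence pro-representable.

\begin{df}[Grothendieck]
For $x$ of codimension $c\geq 1$, let $J_x(X)$ pro-represent $H^c_x(X,-)$ on algebraic groups. Let $J_\eta(X)$ pro-represent $G\mapsto G(K)$ on
locally algebraic groups. The complex $J_*(X)$ has terms $J_c(X)=\prod_{\codim x=c}J_x(X)$, and its differentials correspond by Yoneda's lemma to those of
$C^*(G)$.
\end{df}

Locally algebraic groups must be allowed in degree $0$, since $\HH(\Spec k)=\ZZ$. To define $J_1(X)\to J_0(X)$ one therefore needs the identification
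$\Hom(J_1(X),G)=C^1(G)$ for all locally algebraic $G$. It holds because neither side changes when $G$ is replaced by $G^\circ$. Indeed, an \'etale group $Q$ satisfies
$Q=\iota_{\eta*}Q$, so \eqref{point} gives $H^0_x(X,Q)=H^1_x(X,Q)=0$ for $x\neq\eta$. This also shows $\Hom(J_1(X),Q)=0$, as any such map factors through a finite subgroup of $Q$.

We recall Beilinson's t-structure (\cite[Appendix]{Be}, \cite[\S 3]{An}) on finite increasing filtrations $E_*$ in $\Pro(\D)$. The object $E_*$ is connective when every
$E_c/E_{c-1}$ is $c$-connective. The heart is the category of bounded chain complexes in $\Pro(\Ab_k)$. The complex $H^0_B(E_*)$ has terms $\pi_c(E_c/E_{c-1})$, with differentials
induced by the boundary maps. We apply this to $S_*$; indexing by dimension instead shifts degree $0$ to degree $n$.

\begin{thm}\label{t1}
The filtered object $S_*$ is connective, and $H^0_B(S_*)$ is canonically isomorphic to $J_*(X)$.
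\end{thm}

\textit{Proof.} Connectivity is Proposition \ref{graded}(2). Put $P_c=\pi_c\Gr^c$, so that $P_*=H^0_B(S_*)$. For $G$ locally algebraic, $\theta_c$ induces
$$\Hom(P_c,G)=\Hom(\Gr^c,G[c])\longrightarrow C^c(G).$$
For $c=0$ this is bijective by the definition of $\HH$. For $c\geq 1$ it is bijective when $G$ is algebraic, and $P_c$ is pro-algebraic (Proposition \ref{graded}).
Yoneda's lemma gives $P_c\simeq J_c(X)$ for all $c$. For $c=1$, naturality with respect to $G^\circ\subset G$ shows that the displayed map is the identification above
for every locally algebraic $G$. Finally, the $\theta_c$ commute with the boundary maps, so the displayed maps form a morphism of complexes
$\Hom(P_*,G)\to C^*(G)$. Hence the differentials of $P_*$ are those of $J_*(X)$. \hfill $\Box$

\subsection{Naive ext-groups}

As in \cite{To}, naive ext-groups are computed in $\D^b(\Pro(\AbSch_k))$. For this purpose $J_0(X)$ is replaced by its pro-algebraic completion, which pro-represents
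$G\mapsto G(K)$ on algebraic groups. We call the resulting complex $J_*$, and write $\Ext$ for $\Ext_{naive}$. Theorem \ref{t1} gives a filtered map
$\HH(X)\to J_*(X)\to J_*$, where complexes carry their stupid filtrations. Together with the exact realization functor $\D^b(\Pro(\AbSch_k))\to\Pro(\D)$ of \cite[Appendix]{Be}, it defines
$$\phi^i_G:\Ext^i(J_*,G)\longrightarrow\Hom(\HH(X),G[i])=H^i(X,G).$$

\begin{thm}\label{t2}
Let $G$ be an algebraic group. The map $\phi^i_G$ is bijective for $i\leq 1$, and for all $i$ if $G$ is unipotent.
\end{thm}

\textit{Proof.} We first record how coefficients can be changed.

\begin{lem}\label{change}
Let $G$ be an algebraic group, $J$ a pro-algebraic group and $j\geq 1$.
\begin{enumerate}
\item Each class in $\Ext^j(J,G)$ is killed by an embedding of $G$ in an algebraic group.
\item Each class in $\Ext^j(J,G)$ or in $H^1(K,G)$ comes from an affine subgroup of $G$.
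\item If $G$ is affine, it embeds in some $B^\times$. It also has a map to a smooth connected unipotent group which is injective on every unipotent subgroup of $G$.
\end{enumerate}
\end{lem}

\textit{Proof of the lemma.} (1) A Yoneda extension is killed by its first arrow, a monomorphism $G\to\lim_\alpha G_\alpha$ with $G_\alpha$ algebraic. Since $G$ is artinian,
some $G\to G_\alpha$ is already injective.

(2) Both groups are torsion when $G$ is an abelian variety $A$. For $H^1(K,A)$ this is Galois cohomology. For $\Ext^j(J,A)$, kill a class by $A\subset G'$. By (a) and Poincar\'e
reducibility, some map $G'\to A$ restricts on $A$ to multiplication by an integer $m\geq 1$, and $m$ kills the class.
In general take $G\to A$ as in (a), and let $m$ kill the image of the given class. The class then comes from the kernel of the surjection
$G\to A\xrightarrow{m}A$, which is affine.

(3) Embed $G$ in $GL(V)$ and let $B\subset\mathrm{End}(V)$ be the image of the commutative algebra $\OO(G)^\vee$. Then $G\subset B^\times$. As $k$ is perfect, $B=B_0\oplus N$ with $B_0$ \'etale and $N$ the
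nilradical. So $B^\times$ is the product of the torus $B_0^\times$ and the smooth connected unipotent group $1+N$. Unipotent groups map trivially to tori, so the projection to $1+N$ has the
required property. \hfill $\Box$ \\

The maps $\phi_G^i$ are the abutment of a morphism of spectral sequences, both in the first quadrant by Proposition \ref{purity}. On $E_1^{c,j}$ it is a morphism of $\delta$-functors in $G$
$$\psi^j_c:\Ext^j(J_c,G)\longrightarrow\bigoplus_{\codim x=c}H^{c+j}_x(X,G),$$
and $\psi^0_c$ is bijective by construction. For an embedding $G\subset G'$, the classes of degree $j=1$ that it kills are, on either side, the cokernel of $C^c(G')\to C^c(G'/G)$.
By Lemma \ref{change}(1) we conclude that \emph{$\psi^1_c$ is injective, and its image consists of the classes killed by some embedding}. \\

\textbf{Degrees $i\leq 1$.} The map $\psi^1_0$ is surjective. Indeed, by Lemma \ref{change}(2) we may take $G$ affine. Then $G\subset B^\times$, and
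$H^1(K,B^\times)=\mathrm{Pic}(K\otimes_kB)=0$. Since $\psi^1_0$ is bijective and $\psi^1_1$ is injective, we get an isomorphism on
$E_2^{0,1}=\ker(E_1^{0,1}\to E_1^{1,1})$. We also have one on each $E_2^{c,0}$. The claim follows from $H^0=E_2^{0,0}$ and the exact sequences
$$0\to E_2^{1,0}\to H^1\to E_2^{0,1}\to E_2^{2,0}.$$

\textbf{Unipotent coefficients.} We show that every $\psi^j_c$ is bijective. By Lemma \ref{change}(3), $G$ embeds in a smooth connected unipotent group, and the quotient is of the same kind.
By the five lemma it suffices to treat such a group $W$. For $j\geq 1$ the target of $\psi^j_c$ vanishes, by \eqref{depth} and (c). We prove $\Ext^j(J_c,W)=0$ by induction on $j$, for all $W$ at once.

For $j=1$ this is the injectivity of $\psi^1_c$. Let $j\geq 2$ and $\xi\in\Ext^j(J_c,W)$. By Lemma \ref{change}(1), $\xi$ is the boundary of a class in $\Ext^{j-1}(J_c,G'/W)$ for some $G'\supset W$.
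By Lemma \ref{change}(2) we may shrink $G'$ so that $G'/W$, hence $G'$, is affine. Lemma \ref{change}(3) then gives an embedding $W\subset W'$ in a smooth connected unipotent group which factors through $G'$,
and so kills $\xi$. Thus $\xi$ comes from $\Ext^{j-1}(J_c,W'/W)$, which is zero by induction. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{An} B. Antieau, \emph{Spectral sequences, d\'ecalage, and the Beilinson t-structure}, arXiv:2411.09115.

\bibitem{AGH} B. Antieau, D. Gepner and J. Heller, \emph{$K$-theoretic obstructions to bounded t-structures}, Invent. Math. 216 (2019), 241--300.

\bibitem{Ar} M. Artin, \emph{Algebraization of formal moduli I}, in Global Analysis, Univ. Tokyo Press, 1969, 21--71.

\bibitem{Be} A. Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

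\bibitem{Br} M. Brion, \emph{Commutative algebraic groups up to isogeny}, Doc. Math. 22 (2017), 679--725.

\bibitem{Ce} K. \v{C}esnavi\v{c}ius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019), 1461--1486.

\bibitem{CS} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024), 51--180.

\bibitem{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16, AMS, 1997, 31--94.

\bibitem{GS} P. Colmez and J.-P. Serre (eds.), \emph{Correspondance Grothendieck--Serre}, Soc. Math. France, 2001.

\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes I (SGA 3)}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem{Gr} A. Grothendieck, \emph{Le groupe de Brauer II, III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

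\bibitem{Mi} J. S. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

\bibitem{MMY} S. Mondal, T. Moulinos and L. Yang, \emph{Artin--Mazur formal groups and Milne duality via unipotent spectra}, arXiv:2510.06152.

\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{To2} B. To\"en, \emph{Descente fid\`element plate pour les $n$-champs d'Artin}, Compos. Math. 147 (2011), 1382--1412.

\bibitem{To} B. To\"en, \emph{Generalized local jacobians and commutative group stacks}, arXiv:2308.01670.

\end{thebibliography}

\end{document}
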